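\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Signal Matching with the Fewest Sensors]{Signal Matching with Unknown Emission Times: Rigid Arrays and the Optimal Number of Sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that indistinguishable signals are sent out at unknown times and places, and that some sensors record when they arrive. Boutin and Kemper proved by computer that if the signals are the echoes of one sound in a three-dimensional room, then almost every placement of five microphones allows the arrivals to be matched correctly. We show that four microphones suffice, provided that at least two of the signals reach all of them. The microphones may form any non-coplanar rigid array on a drone, and the loudspeaker may be fixed or travel with the drone. In dimension $n\ge2$, any $n+1$ affinely independent microphones will do. If the emission times are unrelated, any rigid array of $n+2$ sensors not contained in a hyperplane works in almost all positions. Both numbers are optimal.

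We also treat ground-based vehicles, and we determine how many generically placed sensors are needed to exclude false detections for all arrangements of $k$ sources at once. No computer calculations are used.
\end{abstract}

\maketitle

\section*{Introduction}

A microphone in a room responds to a short sound with a sequence of pulses. In the ray model, each echo behaves as if it came from a \emph{mirror point}, the reflection of the loudspeaker in a wall. Finding the walls thus amounts to locating several sources from arrival times. The pulses carry no labels, so one has to decide which pulses at different microphones belong together. A wrong decision produces a \emph{ghost}, a source that does not exist.

When the emission time is known, the problem is well understood in $\RR^3$. Dokmani\'c et al.~\cite{DPWLV} showed that almost every placement of four microphones avoids ghosts. Boutin and Kemper~\cite{drone} strengthened this to almost every position of any rigid non-coplanar array on a drone. In~\cite{ground} they dealt with ground-based vehicles, leaving open the three-dimensional case in which the vehicle also carries the loudspeaker.

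Less is known when the emission time is unknown. For a single source there is a detailed theory~\cite{gps,quadrics}, and for several sources there are numerical methods, such as~\cite{FE}. The strongest guarantee for matching that we are aware of is the main theorem of Boutin and Kemper~\cite[Section~3]{BK}. It says that if all signals are emitted simultaneously, then a determinant test matches them correctly for almost all placements of five microphones in $\RR^3$. Here the microphones move independently, in a space of dimension $15$. So the theorem gives no information about an array of prescribed shape.

In this paper we show that the fifth microphone is unnecessary. Any $n+1$ affinely independent microphones on a drone in $\RR^n$ recover the emission time and the mirror points in almost all positions, as soon as two sources are heard by all of them (Theorem~\ref{tDrone}). The direct sound need not be one of the two. Under this proviso, the theorems of~\cite{drone} remain true without a clock shared with the loudspeaker, and in every dimension. The same proof applies to ground-based vehicles on which no two of the devices lie on a vertical line (Theorem~\ref{tGround}). This includes the case of a mounted loudspeaker.

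With $n+2$ sensors, the signals need not be simultaneous. For every finite set of emission events and every rigid array not contained in a hyperplane, the algorithm of~\cite{BK} is correct in almost all positions. In fact, almost every straight line of positions contains only an explicitly bounded number of bad ones (Theorem~\ref{tEvents}). The main theorem of~\cite{BK} follows (Corollary~\ref{cFree}). Neither $n+1$ nor $n+2$ can be lowered, and the hypothesis of two audible sources cannot be dropped (Proposition~\ref{pLower}).

In these results, the exceptional positions depend on the sources. One may ask for sensors that see no ghost for \emph{any} set of $k$ events. Almost all configurations of $m$ sensors have this property if and only if $m\ge(k+1)(n+1)$. For simultaneous events the threshold is $(k+1)n+2$ (Theorem~\ref{tSafe}). For $k=1$, the sufficiency of $2n+2$ sensors is a result of~\cite{gps}. For known ranges in the plane, a guarantee valid for all source locations appears in~\cite{SLZC}.

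The obstacle in the matching theorems is that arrival times involve square roots. In~\cite{BK} they are removed by multiplying over all choices of signs, and the resulting polynomial is studied by computer. We borrow this product but never expand it. Along a suitable line the square roots are independent, so if one factor vanishes identically, then all do. We are therefore free to examine a factor with physically meaningless signs, whose behavior at infinity is simple.

The paper has five sections. The first fixes notation, and the second contains the lemma on square roots. The third treats arbitrary emission times and the fourth treats echoes. The last section is about the number of sensors.

\section{Multilateration from a vehicle}\label{sSetup}

Throughout, $n\ge2$, signals travel with speed $1$, and measurements are exact. An \emph{event} is a pair $(\tau,s)\in\RR\times\RR^n$ consisting of an emission time and a source. A vehicle carries synchronized sensors at points $a_1,\dots,a_m\in\RR^n$, given in its own coordinates. A \emph{position} is a pair $(R,x)\in\SO(n)\times\RR^n$, which puts the $i$th sensor at $Ra_i+x$. A \emph{drone} is a vehicle that can assume all positions. The signal of $(\tau,s)$ arrives at the $i$th sensor at the time
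\[
\tau+\nm{Ra_i+x-s}.
\]
Given finitely many events, the $i$th sensor records a set $\mathcal T_i$ of such times. We make no assumption about which events are heard by which sensors. Our algorithms return locations in vehicle coordinates.

Our parameter spaces are real algebraic sets that are connected manifolds. A subset is \emph{thin} if it lies in a subvariety of lower dimension, and \emph{almost all} means all outside a thin set. Finite unions of thin sets are thin. The zero set of a nonzero polynomial function is thin, and so is every semialgebraic subset with empty interior. We also use that semialgebraic maps do not increase dimension, and that the dimension of the domain is at most that of the image plus the largest dimension of a fiber. See~\cite{BCR} for these standard facts.

Given matched times $t=(t_1,\dots,t_m)$, multilateration asks for $(\theta,y)$ with
\begin{equation}\label{eqBasic}
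\nm{y-a_i}^2=(t_i-\theta)^2\qquad(i=1,\dots,m).
\end{equation}
We recall the reduction to a quadratic equation from~\cite[Section~1]{BK}, in a notation suited to our purpose. Let $m=n+1$ and let the $a_i$ be affinely independent. Write their barycentric coordinate functions as $y\mapsto\ip{g_i}{y}+\mu_i$. For $c\in\RR^{n+1}$ set
\[
G(c):=\sum_i c_ig_i,\qquad \mu(c):=\sum_i c_i\mu_i .
\]
Then $y\mapsto\ip{G(c)}{y}+\mu(c)$ is the affine function with value $c_i$ at $a_i$. So $G(c)=0$ if and only if all $c_i$ are equal. If $c_i=\ip{w}{a_i}+\gamma$, then $G(c)=w$ and $\mu(c)=\gamma$. In particular $\sum g_i=0$ and $\sum\mu_i=1$. Since the $g_i$ are nonzero, it follows that
\begin{equation}\label{eqAngle}
\ip{g_i}{g_j}\ne0\quad\text{for some }i\ne j.
\end{equation}

Put $z_i:=t_i^2-\nm{a_i}^2$. Then \eqref{eqBasic} reads $\nm y^2-2\ip{y}{a_i}=z_i-2\theta t_i+\theta^2$. Applying $G$ and $\mu$ gives the equivalent system
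\begin{equation}\label{eqY}
y=\theta\,G(t)-\tfrac12G(z),\qquad Q_t(\theta):=A(t)\theta^2+B(t)\theta+C(t)=0,
\end{equation}
where
\begin{equation}\label{eqABC}
\begin{gathered}
A(t)=\nm{G(t)}^2-1,\qquad B(t)=2\mu(t)-\ip{G(t)}{G(z)},\\
C(t)=\tfrac14\nm{G(z)}^2-\mu(z).
\end{gathered}
\end{equation}
We have $Q_t(\theta)=C(t_1-\theta,\dots,t_{n+1}-\theta)$. The equation $C(t)=0$ says that the $|t_i|$ are the distances of some point from the $a_i$. It is the Cayley--Menger relation used in~\cite{drone}.

As observed in~\cite{BK}, $Q_t$ is never the zero polynomial. Indeed, otherwise we could take $\theta=t_i$ in~\eqref{eqY} and get $a_i=t_iG(t)-\frac12G(z)$ for every $i$, so the $a_i$ would be collinear.

\section{Square roots and sign changes}

Parts (a) and (b) of the following lemma are a standard instance of Kummer theory. We include a direct proof. For $\varepsilon\in\{\pm1\}^N$, write $\varepsilon r:=(\varepsilon_1r_1,\dots,\varepsilon_Nr_N)$.

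\begin{lemma}\label{lSigns}
Let $q_1,\dots,q_N\in\RR[\rho]$ have degree two, be positive on $\RR$, and be pairwise non-proportional. Set $r_j:=\sqrt{q_j}$. Let $\Phi$ be a real polynomial of degree at most $d$ in $N$ variables.
\begin{enumerate}
\item[(a)] The functions $\prod_{j\in J}r_j$, for $J\subseteq\{1,\dots,N\}$, are linearly independent over $\RR[\rho]$.
\item[(b)] If $\Phi(\varepsilon r)$ vanishes identically for one $\varepsilon$, then it does for every $\varepsilon$.
\item[(c)] Otherwise $\Phi(r)$ has at most $2^Nd$ real zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $q_j$ has two simple, complex conjugate zeros. No other $q_l$ shares one of them, since it would then be proportional to $q_j$. Continue the functions analytically along a loop that starts on the real axis and encircles one zero of $q_j$ and none of the other zeros. This replaces $r_j$ by $-r_j$ and restores the other $r_l$. So every polynomial identity in $\rho,r_1,\dots,r_N$ survives all sign changes, which gives~(b).

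For (a), apply the sign change $\varepsilon$ to a linear relation, multiply by $\prod_{j\in J}\varepsilon_j$, and sum over $\varepsilon$. Only the term belonging to $J$ remains, so its coefficient is zero.

For (c), the polynomial $\prod_\varepsilon\Phi(\varepsilon_1X_1,\dots,\varepsilon_NX_N)$ is even in each variable. Hence $\prod_\varepsilon\Phi(\varepsilon r)$ is a polynomial in $\rho$ of degree at most $2^Nd$. It is nonzero, being a product of nonzero analytic functions on $\RR$.
\end{proof}

\section{Matching with arbitrary emission times}

In this section $m=n+2$, and the $a_i$ are pairwise distinct and not contained in a hyperplane. For $t\in\RR^{n+2}$ set
\[
D(t):=\bigl((t_i-t_j)^2-\nm{a_i-a_j}^2\bigr)_{i,j=1,\dots,n+2}.
\]
If \eqref{eqBasic} holds, then the $(i,j)$ entry equals $2\ip{a_i-y}{a_j-y}-2(t_i-\theta)(t_j-\theta)$, so $D(t)$ has rank at most $n+1$. This relation and the resulting algorithm are due to Boutin and Kemper~\cite[Section~2]{BK}.

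\begin{alg}\label{aEvents}
For every $t\in\mathcal T_1\times\dots\times\mathcal T_{n+2}$ with $\det D(t)=0$, output the solutions $(\theta,y)$ of~\eqref{eqBasic}.
\end{alg}

Call a position \emph{good} for a set of events if, no matter which sensors hear which events, the output consists precisely of the events heard by all sensors. Otherwise call it \emph{bad}.

\begin{theorem}\label{tEvents}
Let a drone carry $n+2$ distinct sensors that do not lie in a hyperplane. Let $\mathcal E$ be a set of $k$ events, with arbitrary sources and emission times.
\begin{enumerate}
\item[(a)] Almost all positions of the drone are good.
\item[(b)] For almost all $(u,R,x)\in S^{n-1}\times\SO(n)\times\RR^n$, at most $6(2k)^{n+2}$ of the positions $(R,x+\rho u)$, $\rho\in\RR$, are bad.
\end{enumerate}
\end{theorem}

We first consider one tuple of events along one line. Let $\lambda\ne0$ be the affine dependency of the sensors, so $\sum\lambda_i=0$ and $\sum\lambda_ia_i=0$. It is unique up to a factor. Omitting $a_j$ leaves an affinely independent family if and only if $\lambda_j\ne0$.

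\begin{lemma}\label{lLine}
Fix events $(\tau_i,s_i)$ for $i=1,\dots,n+2$, a position $(R,x)$, and a unit vector $u$. Set
\[
r_i(\rho):=\nm{Ra_i+x+\rho u-s_i},\qquad t_i:=\tau_i+r_i,\qquad c_i:=\tau_i+\ip{u}{Ra_i-s_i}.
\]
Assume that no $r_i$ has a real zero and that the numbers $\ip{u}{Ra_i-s_i}$ are pairwise distinct.
\begin{enumerate}
\item[(a)] The function $\sum\lambda_it_i$ has at most $2^{n+2}$ real zeros.
\item[(b)] If $a_1,\dots,a_{n+1}$ are affinely independent and $\nm{G(c_1,\dots,c_{n+1})}\ne1$, then $\det D(t)$ has at most $6\cdot2^{n+2}$ real zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
The $r_i^2$ are monic quadratics with distinct linear coefficients, so Lemma~\ref{lSigns} applies. Its parts (a) and (c) give our first claim.

The matrix $((t_i-t_j)^2)_{i,j}$ has rank at most $3$. Expanding by multilinearity in the columns therefore shows that $\det D(t)$ has degree at most $6$ in $t$. So for (b) it suffices to find one choice of signs for which the determinant does not vanish identically.

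We replace $r_{n+2}$ by $-r_{n+2}$. Then, as $\rho\to\infty$,
\[
t_i=\rho+\ip{u}{x}+c_i+o(1)\quad(i\le n+1),\qquad t_{n+2}=-\rho+O(1).
\]
After its last row and last column are divided by $4\rho^2$, the matrix $D(t)$ converges to the Cayley--Menger matrix
\[
M=\begin{pmatrix}\bigl(q(a_i-a_j)\bigr)_{i,j\le n+1}&\mathbf 1\\ \mathbf 1^T&0\end{pmatrix},
\qquad q(v):=\ip{G(c_1,\dots,c_{n+1})}{v}^2-\nm v^2 .
\]
By hypothesis, the symmetric bilinear form $\beta$ of $q$ is nondegenerate. Suppose that $(\xi_1,\dots,\xi_{n+1},\xi_0)$ lies in the kernel of $M$, and set $v:=\sum_{j\ge1}\xi_ja_j$. The last row gives $\sum_{j\ge1}\xi_j=0$. The other rows then show that $\beta(a_i,v)$ is independent of $i$, so $v=0$. Affine independence gives $\xi_1=\dots=\xi_{n+1}=0$, and then $\xi_0=0$. Hence $\det M\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tEvents}]
Call a tuple in $\mathcal E^{n+2}$ \emph{pure} if its entries are all equal, and \emph{mixed} otherwise. It determines a tuple $t$ of times, $t_i$ being the arrival time of the $i$th event at the $i$th sensor. Let $Z$ be the semialgebraic set of positions at which $\det D(t)=0$ for some mixed tuple, or $\sum\lambda_it_i=0$ for some pure tuple.

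Outside $Z$, precisely the pure tuples pass the determinant test. Moreover, \eqref{eqBasic} implies
\[
2\theta\sum\lambda_it_i=\sum\lambda_i\bigl(t_i^2-\nm{a_i}^2\bigr).
\]
For a pure tuple this determines $\theta$, and then $y$ is determined as well. So the true event is the only solution, and all positions outside $Z$ are good.

From a mixed tuple we can omit an index $j$ with $\lambda_j\ne0$ in such a way that the remaining events are not all equal. Indeed, there are at least two indices with $\lambda_j\ne0$, and if omitting either one left equal events, the tuple would be pure. Fix such a $j$ for each mixed tuple. When dealing with that tuple, we renumber so that $j=n+2$.

We now perturb an arbitrary triple $(u,R,x)$ slightly, so that Lemma~\ref{lLine}(a) applies to all pure tuples and Lemma~\ref{lLine}(b) to all mixed ones. First move $u$ off finitely many affine hyperplanes, so that $(\tau,s)\mapsto\tau-\ip{u}{s}$ is injective on $\mathcal E$. With $w:=R^Tu$, every mixed tuple then satisfies
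\[
G(c_1,\dots,c_{n+1})=w+h,\qquad h:=G\bigl((\tau_i-\ip{u}{s_i})_{i\le n+1}\bigr)\ne0 .
\]
This vector has length $1$ only if $2\ip{w}{h}=-\nm h^2$. Two of the numbers $\ip{u}{Ra_i-s_i}$ agree only if $\ip{w}{a_i-a_l}=\ip{u}{s_i-s_l}$ for some $i\ne l$. These equations define finitely many affine hyperplanes, and a small change of $R$ moves $w$ off all of them. Finally, move $x$ off the finitely many lines $s-Ra_i+\RR u$, where $s$ is a source.

So the triples satisfying all the hypotheses form a dense semialgebraic set, whose complement is therefore thin. By Lemma~\ref{lLine}, the line of such a triple meets $Z$ in at most $k^{n+2}\cdot6\cdot2^{n+2}$ points. This proves (b). It also shows that $Z$ has empty interior, which proves~(a).
\end{proof}

\begin{cor}\label{cFree}
For every finite set of events, almost all placements of $n+2$ sensors in $(\RR^n)^{n+2}$ are good.
\end{cor}

\begin{proof}
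Discard the thin set of placements with repeated points or with all points in a hyperplane. Among the others, those satisfying one of the equations that define $Z$ form a semialgebraic set. We have shown that an arbitrarily small rigid motion leads out of this set, so it has empty interior.
\end{proof}

For $n=3$ and simultaneous events, this is the main theorem of~\cite{BK}.

\begin{rem}
Rotations cannot be dispensed with in general. If $R$ is the identity and there are simultaneous sources $s_i=2a_i$, then $\nm{a_i+x-s_i}=\nm{x-a_i}$, so a mixed tuple is accepted for every $x$.

They are not needed for a small array, however. Suppose the events are simultaneous and any two sources are more than $2\Delta$ apart, where $\Delta$ is the diameter of the array. Then for \emph{every} $R$, almost all $x$ are good. To see this, apply Lemma~\ref{lLine} to each tuple separately, with generic $u$ and $x$. For a mixed tuple, choose $i,l\le n+1$ with $s_i\ne s_l$ and take $u$ close to the direction of $s_i-s_l$. Then $|c_i-c_l|>\Delta$, so $\nm{G(c_1,\dots,c_{n+1})}>1$.
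\end{rem}

\section{Wall detection with $n+1$ microphones}

Now all signals stem from one sound, emitted at an unknown time $\tau$. There are $n+1$ affinely independent microphones. A single tuple of times then satisfies no relation. It does, however, propose at most two values for $\tau$, and all correctly matched tuples propose the true one. This suggests looking for a coincidence. Call two tuples $t,t'$ \emph{disjoint} if $t_i\ne t_i'$ for all $i$.

\begin{alg}\label{aEchoes}
The input consists of the sets $\mathcal T_1,\dots,\mathcal T_{n+1}$.
\begin{enumerate}
\item For every $t\in\mathcal T_1\times\dots\times\mathcal T_{n+1}$, compute the real roots of $Q_t$.
\item Find a number $\theta$ that occurs as a root for two disjoint tuples. If there is none, stop without output.
\item Output $\theta$ as the emission time. For every $t$ with $Q_t(\theta)=0$, output the point $y$ from~\eqref{eqY} as a source.
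\end{enumerate}
\end{alg}

Once the loudspeaker has been located, each wall is the perpendicular bisector between it and the corresponding first-order mirror point.

We treat drones and ground-based vehicles together. For a drone, let $V:=\RR^n$. For a ground-based vehicle, let $n\ge3$ and let $V$ be the horizontal hyperplane through the origin. The space of positions is $X:=\SO(V)\times V$, where $\SO(V)$ fixes $V^\perp$ pointwise. Write $\pi$ for the orthogonal projection onto $V$. Since $\dim V\ge2$, the group $\SO(V)$ is transitive on each sphere about $0$ in $V$. We denote by $f_{i,s}\colon X\to\RR$ the squared distance between the $i$th microphone and the source $s$. There are two scenarios.

\emph{Fixed loudspeaker.} The sources form an arbitrary finite subset of $\RR^n$. This may include the loudspeaker and mirror points of any order. We have $f_{i,s}=\nm{Ra_i+x-s}^2$.

\emph{Mounted loudspeaker.} We choose coordinates in which the loudspeaker is the origin of the vehicle, so it is located at $x$. The sources are the loudspeaker and its first-order mirror points in finitely many walls. A wall is identified with its hyperplane $\{p:\ip{\nu}{p}=c\}$, where $\nm\nu=1$. Its mirror point is $x-2(\ip{\nu}{x}-c)\nu$. Writing $\nu=v+\zeta$ with $v\in V$ and $\zeta\in V^\perp$, we get
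\begin{equation}\label{eqMounted}
f_{i,s}=\nm{a_i}^2+4(\sigma-c)\bigl(\sigma-c+\ip{\zeta}{a_i}+\ip{w}{a_i}\bigr),
\qquad\sigma:=\ip{v}{x},\quad w:=R^Tv.
\end{equation}
The loudspeaker itself is covered by $(\nu,c)=(0,0)$. If $v\ne0$, then $\sigma$ and $w$ range independently over $\RR$ and over the sphere of radius $\nm v$ in $V$. If $v=0$, then $f_{i,s}$ is constant, and we call $s$ \emph{stationary}. So the stationary sources are a mounted loudspeaker and, on the ground, its mirror points in horizontal walls. With a fixed loudspeaker, no source is stationary.

\begin{theorem}\label{tDrone}
Let a drone carry $n+1$ microphones that do not lie in a hyperplane. Let the loudspeaker be fixed, or mounted at a point other than the microphones. Then, in every room, the following holds for almost all positions. If at least two sources are heard by all microphones, Algorithm~\ref{aEchoes} outputs the true emission time and precisely the sources heard by all microphones. Otherwise it outputs nothing.
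\end{theorem}

A \emph{distance tuple} at a given position is a tuple $r$ with $r_i=\sqrt{f_{i,s_i}}$ for some sources $s_1,\dots,s_{n+1}$. In this section we call a position \emph{good} if the following two conditions hold.
\begin{enumerate}
\item[(G1)] For disjoint distance tuples $r,r'$, the polynomials $Q_r$ and $Q_{r'}$ have no common nonzero real root.
\item[(G2)] Every distance tuple $r$ with $C(r)=0$ equals the tuple of distances of a single source.
\end{enumerate}
The algorithm sees tuples with $t_i=\tau+r_i$, and $Q_t(\tau+\theta)=Q_r(\theta)$. So in a good position it outputs neither a wrong time nor a ghost. If, moreover, two sources with disjoint time tuples are heard by all microphones, then it finds $\tau$ and every source heard by all microphones.

On the ground there is an obstruction even for known $\tau$, found in~\cite{ground}. Sources $s_1,\dots,s_{n+1}$ form an \emph{unlucky stack} if there is a point whose reflection in the horizontal hyperplane through the $i$th microphone is $s_i$, for every $i$.

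\begin{theorem}\label{tGround}
Let a ground-based vehicle carry $n+1$ microphones that do not lie in a hyperplane, no two of them on a vertical line.
\begin{enumerate}
\item[(a)] If the loudspeaker is fixed and there is no unlucky stack, then almost all positions are good.
\item[(b)] Let the loudspeaker be mounted, not on a vertical line with a microphone. If the stationary sources, taken by themselves, satisfy \textup{(G1)} and \textup{(G2)}, then almost all positions are good.
\end{enumerate}
\end{theorem}

The condition on stationary sources in (b) does not depend on the position. It holds automatically if there are no horizontal walls.

The main step in proving both theorems is the following result, which says that the true emission time is the only persistent coincidence.

\begin{prop}\label{pTime}
Let $r$ and $r'$ be $(n+1)$-tuples of functions of $\rho\in\RR$. Assume that each of the $2n+2$ entries is either constant or the square root of a positive polynomial of degree two. Assume that at least one entry is nonconstant, and that the nonconstant entries are pairwise non-proportional. Then $Q_r$ and $Q_{r'}$ have a common nonzero real root for only finitely many $\rho$.
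\end{prop}

\begin{proof}
Write $A,B,C$ and $A',B',C'$ for the coefficients of $Q_r$ and $Q_{r'}$. A common root forces the vanishing of the resultant
\[
\Phi:=(AC'-A'C)^2-(AB'-A'B)(BC'-B'C).
\]
By Lemma~\ref{lSigns}, $\Phi$ has finitely many zeros as soon as it is nonzero after some change of signs of the nonconstant entries. Let $\kappa_i:=\lim_{\rho\to\infty}r_i/\rho\ge0$, which is zero precisely for the constant entries. Call $r$ \emph{balanced} if all $\kappa_i$ are equal, and likewise for $r'$. By symmetry, there are three cases.

\emph{Case 1: $r$ is not balanced.} Then $h:=G((\kappa_i^2)_i)\ne0$. Since $\sum\kappa_i^2\ip{g_i}{h}=\nm h^2$, the numbers $\kappa_i\ip{g_i}{h}$ are not all zero. So we can choose signs $\varepsilon_i$, equal to $1$ for the constant entries, such that $e:=G((\varepsilon_i\kappa_i)_i)$ satisfies $\ip{e}{h}>0$. By~\eqref{eqABC},
\[
\rho^{-4}Q_{\varepsilon r}(\rho\theta)\longrightarrow\nm{\theta e-\tfrac12h}^2\qquad(\rho\to\infty),
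\]
coefficient by coefficient. The limit has degree two, and both of its roots have real part $\ip{e}{h}/(2\nm e^2)>0$. Hence $Q_{\varepsilon r}$ has degree two for large $\rho$, and the real parts of its roots tend to $+\infty$.

We next choose signs $\varepsilon'$ for $r'$. If $r'$ is not balanced, the opposite rule makes the real parts of the roots of $Q_{\varepsilon'r'}$ tend to $-\infty$. If $r'$ is constant, then $Q_{r'}$ is a fixed nonzero polynomial, and we change nothing. If $r'$ is balanced with common slope $\kappa'>0$, take signs that are not all equal. In this case $z_i'=\kappa'^2\rho^2+O(\rho)$, so $G(z')=O(\rho)$. The leading coefficient of $Q_{\varepsilon'r'}$ is then $\kappa'^2\nm{G(\varepsilon')}^2\rho^2+O(\rho)$, with $G(\varepsilon')\ne0$, and the other two are $O(\rho^2)$. So its roots stay bounded.

In all three situations, $Q_{\varepsilon r}$ and $Q_{\varepsilon'r'}$ have no common complex root for large $\rho$. Their resultant is therefore nonzero, which settles this case.

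For the other cases we note that if all entries of $r$ are nonconstant, then
\begin{equation}\label{eqShape}
A\in\RR[\rho]+2\sum_{i<j}\ip{g_i}{g_j}r_ir_j,\qquad B=\sum_ib_ir_i,\qquad C\in\RR[\rho],
\end{equation}
with $b_i=2\mu_i-\ip{g_i}{G(z)}\in\RR[\rho]$. By~\eqref{eqAngle}, some product $r_ir_j$ with $i<j$ occurs in $A$. Also $\sum b_i=2$. So $A$ and $B$ are nonzero by Lemma~\ref{lSigns}(a).

\emph{Case 2: all entries of $r$ are nonconstant, and $r'$ is constant.} Let $\theta$ be one of the finitely many nonzero real roots of $Q_{r'}$. By~\eqref{eqShape}, a product $r_ir_j$ occurs in $Q_r(\theta)$. So $Q_r(\theta)$ has finitely many zeros by Lemma~\ref{lSigns}.

\emph{Case 3: all entries of $r$ and $r'$ are nonconstant.} We may assume that $\Phi$ vanishes identically. Replacing $r$ by $-r$ changes the sign of $B$ and preserves the other five coefficients. Subtracting the resulting identity from the original one gives
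\[
BB'(AC'+A'C)=0.
\]
As $B$ and $B'$ are nonzero analytic functions, $AC'+A'C=0$. Comparing the coefficients of the products $r_ir_j$ gives $C'=0$, and comparing those of $r_i'r_j'$ gives $C=0$. A common nonzero root now requires $AB'-A'B=0$. If this held for infinitely many $\rho$, it would hold identically. Replacing $r$ by $-r$ would then give $AB'+A'B=0$, so $AB'=0$. But $A$ and $B'$ are nonzero.
\end{proof}

For the next two lemmas we assume, as in both theorems, that the $\pi a_i$ are pairwise distinct, and nonzero if the loudspeaker is mounted.

\begin{lemma}\label{lProp}
Let $s,s'$ be non-stationary sources with $f_{i,s}=\gamma f_{j,s'}$ on $X$ for a constant $\gamma$. Then $i=j$ and $\gamma=1$. For a drone, also $s=s'$.
\end{lemma}

\begin{proof}
Let the loudspeaker be fixed. The terms quadratic in $x$ give $\gamma=1$. The linear terms give $R(\pi a_i-\pi a_j)=\pi s-\pi s'$ for all $R$. So $\pi a_i=\pi a_j$ and $\pi s=\pi s'$.

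Let the loudspeaker be mounted, and use~\eqref{eqMounted}, with primes for the data of $s'$. The terms quadratic in $x$ give $v=\eta v'$ with $\eta^2=\gamma$. Comparing the parts that are odd in $w$ yields
\[
(\sigma-c)\ip{w}{a_i}=(\sigma-\eta c')\ip{w}{a_j}
\]
for all $\sigma$ and $w$. So $\pi a_i=\pi a_j$, whence $i=j$, and then $c=\eta c'$. Setting $\sigma=c$ in the original identity gives $\nm{a_i}^2=\gamma\nm{a_i}^2$, so $\gamma=1$. For a drone, this means $(\nu,c)=\pm(\nu',c')$.
\end{proof}

The second lemma concerns matching at a known emission time. For $n=3$, its substance was proved by computer in~\cite{drone,ground}, except for a loudspeaker mounted on a ground-based vehicle. The case $n=2$ is also treated in~\cite{ground}.

\begin{lemma}\label{lKnown}
Let $s_1,\dots,s_{n+1}$ be sources, not all stationary, whose distance tuple $r$ satisfies $C(r)=0$ on all of $X$.
\begin{enumerate}
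\item[(a)] If the loudspeaker is fixed, there is a point $s\in\RR^n$ with $\pi s=\pi s_i$ and $f_{i,s}=f_{i,s_i}$ for all $i$.
\item[(b)] If it is mounted, there is an index $j$ with $f_{i,s_j}=f_{i,s_i}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Up to terms not involving $x$, we have $z_i=\nm x^2+2\ip{R^Tx}{a_i}-2\ip{x}{s_i}$. So the part of $C(r)$ that is quadratic in $x$ is
\[
\nm{R^Tx-\psi(x)}^2-\nm x^2,\qquad\psi(x):=G\bigl((\ip{x}{s_i})_i\bigr).
\]
It vanishes, and $R^Tx$ takes both values $\pm x$. Hence $\psi(x)=0$ for all $x\in V$. This means that $s_i=p+h_i$ with a common $p\in V$ and with $h_i\in V^\perp$.

Set $y:=R^T(p-x)$, which ranges over $V$. Then $r_i=\nm{a_i-y-h_i}$, so
\[
z_i=\nm y^2-2\ip{y}{a_i}+\omega_i,\qquad\omega_i:=\nm{h_i}^2-2\ip{h_i}{a_i}.
\]
With $h:=-\frac12G(\omega)$ we obtain $0=C(r)=2\ip{y}{h}+\nm h^2-\mu(\omega)$. Therefore $h\in V^\perp$ and $\mu(\omega)=\nm h^2$. It follows that $\omega_i=\nm h^2-2\ip{h}{a_i}$, so $s:=p+h$ has the required properties.

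(b) Let $(\nu_i,c_i)$ describe $s_i$. The part of $C(r)$ of degree four in $x$ is $4\nm{G((\ip{\nu_i}{x}^2)_i)}^2$. Its vanishing shows that the $\pi\nu_i$ agree up to sign. After replacing some $(\nu_i,c_i)$ by their negatives, we have $\nu_i=v+\zeta_i$ with a common $v\in V$ and with $\zeta_i\in V^\perp$. By hypothesis $v\ne0$, so all $s_i$ belong to walls and $\nm{\zeta_i}^2=1-\nm v^2$. With $d_i:=c_i-\ip{\zeta_i}{a_i}$, formula~\eqref{eqMounted} gives
\[
\tfrac14z_i=(\sigma-c_i)\bigl(\sigma-d_i+\ip{w}{a_i}\bigr).
\]
The coefficient of $\sigma^2$ in $\frac14C(r)=\nm{G(z/4)}^2-\mu(z/4)$ is
\[
\nm{w+\zeta}^2-1,\qquad\zeta:=-G\bigl((c_i+d_i)_i\bigr).
\]
It vanishes for all $w$, so $\zeta\in V^\perp$ and $\nm\zeta^2=1-\nm v^2$. As $\dim V^\perp\le1$, we get $\zeta_i=\pm\zeta$.

Subtracting one constant from $\sigma$ and from all $c_i$ and $d_i$, we may assume $\mu((c_i+d_i)_i)=0$. Then $c_i+d_i=-\ip{\zeta}{a_i}$, so
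\[
2c_i=\ip{\zeta_i-\zeta}{a_i},\qquad2d_i=-\ip{\zeta_i+\zeta}{a_i},\qquad c_id_i=0.
\]
At $\sigma=0$ we therefore have $z_i=-4c_i\ip{w}{a_i}$. In the equation $\frac14\nm{G(z)}^2=\mu(z)$, the left side is now even in $w$ and the right side is odd. So both vanish, which means $z=0$ for all $w$. Since $\pi a_i\ne0$, we conclude that $c_i=0$, and hence $\ip{\zeta_i}{a_i}=\ip{\zeta}{a_i}$, for all $i$.

Finally, some $\zeta_j$ equals $\zeta$. This is clear if $\zeta=0$, and otherwise we take $j$ with $\ip{\zeta}{a_j}\ne0$. By~\eqref{eqMounted}, this $j$ is as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{tDrone} and~\ref{tGround}]
We show that almost all positions are good. Conditions involving only stationary sources hold by hypothesis on the ground. They hold trivially for a drone, which has at most one stationary source. It remains to treat the finitely many tuples, and pairs of tuples, that involve a non-stationary source.

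For (G2), fix a tuple of sources. Then $C(r)$ is a polynomial function on $X$. If it is nonzero, its zero set is thin. Otherwise Lemma~\ref{lKnown} shows that $r$ is the tuple of distances of a single source. Indeed, in part (a) of that lemma the point $s$ is one of the $s_i$. For a drone this follows from $\pi s=\pi s_i$, and on the ground the $s_i$ would otherwise form an unlucky stack.

For (G1), fix two tuples $(s_i)$ and $(s_i')$ of sources. If $f_{i,s_i}=f_{i,s_i'}$ on $X$ for some $i$, their distance tuples are never disjoint. So we may assume that this does not happen. By Lemma~\ref{lProp}, the nonconstant functions among the $f_{i,s_i}$ and $f_{i,s_i'}$ are then pairwise non-proportional.

Choose a unit vector $u\in V$, in the mounted case not orthogonal to any nonzero $\pi\nu$. On each line $(R,x+\rho u)$, our nonconstant functions restrict to quadratics in $\rho$. Their leading coefficients, $1$ or $4\ip{\nu}{u}^2$, do not depend on $(R,x)$. Dividing by these coefficients gives distinct polynomial functions on $X$, which take distinct values at almost every $(R,x)$. For such $(R,x)$ the quadratics are pairwise non-proportional.

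They are also positive for almost every $(R,x)$. With a fixed loudspeaker, it suffices that $x$ avoids the lines $s-Ra_i+\RR u$. With a mounted one, we have $f_{i,s}\ge\nm{a_i}^2-\ip{\nu}{Ra_i}^2\ge0$. Here $\ip{\nu}{Ra_i}$ is a nonconstant function of $R$, so it equals $\pm\nm{a_i}$ only on a thin set.

Let $Z$ be the semialgebraic set of positions at which $Q_r$ and $Q_{r'}$ have a common nonzero real root. By Proposition~\ref{pTime}, almost every position lies on a line that meets $Z$ in a finite set. So $Z$ has empty interior and is thin. This proves Theorem~\ref{tGround}.

For a drone, Lemma~\ref{lProp} also shows that in almost all positions, different sources have different distances from each microphone. Then different sources have disjoint time tuples, and the time tuple of a source lies in $\mathcal T_1\times\dots\times\mathcal T_{n+1}$ only if all microphones hear it. Together with (G1) and (G2), this gives Theorem~\ref{tDrone}.
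\end{proof}

\begin{rem}
Algorithm~\ref{aEchoes} tolerates spurious signals. Fix the position and add finitely many extra times to the sets $\mathcal T_i$. Let one of them vary. The tuples that do not contain it propose finitely many roots $\theta$, and any number found in step~(2) is among these. For fixed $\theta$, the polynomial $Q_t(\theta)$ has degree four in $t_i$, with leading coefficient $\nm{g_i}^2/4$. So only finitely many values of the varying time let a tuple containing it take part in steps (2) or~(3). Hence almost all choices of the extra times leave the output unchanged.
\end{rem}

\section{The number of sensors}

We first show that Theorems~\ref{tEvents} and~\ref{tDrone} cannot be improved by using other algorithms. A \emph{procedure} is any rule that assigns to $\mathcal T_1,\dots,\mathcal T_m$ a set of points, and that is unaffected by adding a constant to all times. It \emph{works} for a finite set of events if, in almost all positions of the drone and with every event heard by every sensor, it returns the set of sources in vehicle coordinates. The two ambiguities behind the next result are well known; see~\cite{gps}.

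\begin{prop}\label{pLower}
\leavevmode
\begin{enumerate}
\item[(a)] If the sensors lie in a hyperplane, then no procedure works both for a given nonempty set of events and for its mirror image.
\item[(b)] With $n+1$ affinely independent sensors, no procedure works for a single event.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\varphi$ be the reflection in a hyperplane $H$ containing the $a_i$, and let $S$ be the set of sources. Regard positions as rigid motions $g$. The sources $S$ in position $g$ give the same times as the sources $\varphi S$ in position $\varphi g\varphi$. The correct answers are $g^{-1}S$ and $\varphi g^{-1}S$. They agree only if the centroid of $g^{-1}S$ lies in $H$, which happens for a thin set of $g$. Since $g\mapsto\varphi g\varphi$ preserves thin sets, the claim follows.

(b) Let $y$ be the source in vehicle coordinates, and set $r_i:=\nm{y-a_i}$. Then $C(r)=0$ and $B(r)=2\sum(\ip{g_i}{y}+\mu_i)r_i$. So $B(r)>0$ in the interior of the simplex spanned by the $a_i$. At $y=a_1$ we have $\ip{G(r)}{a_i-a_1}=\nm{a_i-a_1}$ for all $i$. As the $a_i$ are not collinear, the Cauchy--Schwarz inequality forces $\nm{G(r)}>1$. Hence $A(r)$ and $B(r)$ are both positive for $y$ in some open ball $U$.

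For $y\in U$, put $\theta:=-B(r)/A(r)<0$ and $y^*:=y+\theta G(r)\ne y$. By~\eqref{eqY}, $\nm{y^*-a_i}=r_i-\theta$, so $y$ and $y^*$ produce the same time differences. The map $y\mapsto y^*$ is semialgebraic. Its fibers are finite, since \eqref{eqBasic} has at most two solutions.

Suppose that a procedure works. Fixing a suitable $R$ shows that it is correct for all $y$ outside a proper subvariety $W\subset\RR^n$. But then every $y\in U$ satisfies $y\in W$ or $y^*\in W$. So $U$ is covered by two sets of dimension less than $n$, which is impossible.
\end{proof}

We now reverse the order of the quantifiers and place the sensors before the events are chosen. Let the sensors be at $a_1,\dots,a_m$. A \emph{ghost} of a set $\mathcal E$ of events is an event outside $\mathcal E$ whose signal would reach each sensor at the same time as the signal of some member of $\mathcal E$. Call the configuration \emph{$k$-safe} if no set of at most $k$ events has a ghost. Call it \emph{$k$-safe for echoes} if no set of at most $k$ simultaneous events has a ghost, whatever the emission time of the ghost. Both properties are invariant under rigid motions, so they protect a drone in every position.

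\begin{theorem}\label{tSafe}
Let $k\ge1$. Almost all configurations in $(\RR^n)^m$ are $k$-safe if and only if $m\ge(k+1)(n+1)$. Almost all are $k$-safe for echoes if and only if $m\ge(k+1)n+2$.
\end{theorem}

\begin{proof}
Describe events $(\tau_j,s_j)$, with repetitions allowed, and a candidate ghost $(\theta,y)$ by
\[
p=(y,s_1,\dots,s_k,c_1,\dots,c_k),\qquad c_j:=\tau_j-\theta,
\]
subject to $(s_j,c_j)\ne(y,0)$ for all $j$. For echoes, require in addition that the $c_j$ are equal. Then $p$ ranges over an open semialgebraic subset of $\RR^N$, where $N=(k+1)(n+1)-1$ or $N=(k+1)n+1$, respectively. Set
\[
F_j(a,p):=\nm{a-y}-\nm{a-s_j}-c_j,\qquad H_j(p):=\{a\in\RR^n:F_j(a,p)=0\}.
\]
A configuration is unsafe if and only if it is contained in $\bigcup_jH_j(p)$ for some $p$.

Let $m>N$. If $H_j(p)$ had an interior point, then differentiation would show that $a-y$ and $a-s_j$ point in the same direction for an open set of $a$. Since $n\ge2$, this gives $s_j=y$ and then $c_j=0$, which is excluded. So $\dim H_j(p)\le n-1$. The pairs consisting of a parameter $p$ and a configuration in $\bigcup_jH_j(p)$ thus form a semialgebraic set of dimension at most $N+m(n-1)<mn$. Its projection, the set of unsafe configurations, is thin.

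Let $m\le N$. Fix $p$ with $0<c_j<\nm{s_j-y}$ for all $j$. Then $H_j(p)$ contains neither $y$ nor $s_j$, so $F_j$ is smooth there. We claim that the gradients $\nabla_pF_j(a,p)$, for $1\le j\le k$ and $a\in H_j(p)$, span $\RR^N$. Let $(\xi,\eta_1,\dots,\eta_k,\gamma_1,\dots,\gamma_k)$ be a tangent vector to the parameter space that is orthogonal to all of them. Then
\begin{equation}\label{eqTangent}
\frac{\ip{\eta_j}{a-s_j}}{\nm{a-s_j}}-\frac{\ip{\xi}{a-y}}{\nm{a-y}}=\gamma_j\qquad\text{for all }a\in H_j(p).
\end{equation}
Fix $j$. Move the origin so that $y=-be$ and $s_j=be$, with $b>0$ and $e$ a unit vector. Put $\alpha:=c_j/2$ and $E:=b/\alpha>1$. The set $H_j(p)$ contains all points $a=ze+v$ with $z>\alpha$, $v\perp e$, and $\nm v^2=(E^2-1)(z^2-\alpha^2)$. Indeed, these satisfy
\[
\nm{a-y}=Ez+\alpha,\qquad\nm{a-s_j}=Ez-\alpha.
\]
The part of~\eqref{eqTangent} that is odd in $v$ gives $\ip{\eta_j}{v_0}/(Ez-\alpha)=\ip{\xi}{v_0}/(Ez+\alpha)$ for all unit vectors $v_0\perp e$ and all $z>\alpha$. So $\xi$ and $\eta_j$ are multiples of $e$. There remains the identity
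\[
\ip{\eta_j}{e}\,\frac{z-b}{Ez-\alpha}-\ip{\xi}{e}\,\frac{z+b}{Ez+\alpha}=\gamma_j .
\]
The two fractions have the distinct poles $\pm\alpha/E$, at which their numerators do not vanish because $\alpha/E<b$. Hence $\xi=\eta_j=0$ and $\gamma_j=0$. This proves the claim.

We can therefore choose indices $j_1,\dots,j_m$ and points $a_i\in H_{j_i}(p)$ whose gradients are linearly independent. By the implicit function theorem, for every configuration $(a_i')$ near $(a_i)$, the equations $F_{j_i}(a_i',p')=0$ have a solution $p'$ near $p$. So the unsafe configurations contain a nonempty open set.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{drone} M.~Boutin and G.~Kemper, \emph{A drone can hear the shape of a room}, SIAM J. Appl. Algebra Geom. \textbf{4} (2020), 123--140.

\bibitem{BK} M.~Boutin and G.~Kemper, \emph{Multilateration and signal matching with unknown emission times}, arXiv:2207.04544 (2022).

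\bibitem{ground} M.~Boutin and G.~Kemper, \emph{Can a ground-based vehicle hear the shape of a room?}, Stud. Appl. Math. \textbf{151} (2023), 352--368.

\bibitem{gps} M.~Boutin and G.~Kemper, \emph{Global positioning: the uniqueness question and a new solution method}, arXiv:2310.09261 (2023).

\bibitem{quadrics} M.~Boutin and G.~Kemper, \emph{Localization from pseudoranges: quadrics and duality}, arXiv:2605.28436 (2026).

\bibitem{DPWLV} I.~Dokmani\'c, R.~Parhizkar, A.~Walther, Y.~M.~Lu, and M.~Vetterli, \emph{Acoustic echoes reveal room shape}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 12186--12191.

\bibitem{FE} G.~Flood and F.~Elvander, \emph{Multi-source localization and data association for time-difference of arrival measurements}, arXiv:2403.10329 (2024).

\bibitem{SLZC} Q.~Shi, L.~Liu, S.~Zhang, and S.~Cui, \emph{Device-free sensing in OFDM cellular network}, arXiv:2108.09177 (2021).

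\end{thebibliography}

\end{document}
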